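# A short proof of the multivariate transfer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Linxiao Chen's transfer theorem for multivariate Δ-analytic functions. It covers every dimension, every stretched diagonal limit, and the complete asymptotic expansion. All error terms are controlled by one inequality, obtained by differentiating and averaging over a torus, with no contour deformation. The expansion of a main term is Taylor's formula applied to one exact integral. We also show by examples that two growth conditions, used in the original proof but omitted from its statement, are necessary.

## 1. Previous work and what is new

The transfer theorem of Flajolet and Odlyzko [5] turns an expansion of a generating function at its dominant singularity into an expansion of its coefficients. Chen [1] extended it to several variables, after particular bivariate cases in [3, §5.2] and [2, §6]. I know of no proof of the general theorem other than [1, §2]. That proof has four steps:

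1. Deform the Cauchy torus into a product of keyhole contours, and discard the part far from the singularity.
2. Deform again, separately for each piece of the regular term.
3. Localize a second time, at an intermediate scale, and rescale to treat the little-o term.
4. Expand the Cauchy kernel with explicit remainders on truncated contours, multiply out, integrate, and complete the contours.

The proof given here replaces these steps by two arguments.

**One inequality replaces Steps 1–3.** We bound a high mixed derivative by Cauchy's inequality and average it over a torus inside the unit polydisc. The far region and the regular term are then negligible for the same reason: one radius in Cauchy's inequality can be taken of constant size. The resulting inequality (6) gives exponential decay, big-O transfer, little-o transfer and the combined form of the theorem. Keyhole contours, the estimates along them, and the intermediate scale all disappear.

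**An exact formula replaces Step 4.** After normalization, the coefficient of a homogeneous term is the value at $\varepsilon=(t^{-\theta_1},\dots,t^{-\theta_d})$ of one function $\Phi(\varepsilon)$. The asymptotic series is the Taylor series of $\Phi$ at $0$. There are no truncation errors to estimate.

The ingredients are classical. For differentiation of estimates in a sector by Cauchy's inequality, see [6, Ch. 1] and [4, §3.2]. In one variable, integration over $|z|=1-1/n$ for strongly singular functions appears in [5], as do the Hankel integral and the expansion of its kernel. No result from these sources or from [1] is assumed below, not even the univariate transfer theorem.

Sections 3–5 contain the whole proof. Section 6 contains the two counterexamples and is not needed for it.

## 2. The theorem

Fix $d\ge1$, $\theta\in(0,\infty)^d$ and $0<\delta<\pi/2$. Put

$$\Omega=\{u\ne0:\ |\arg u|<\tfrac\pi2+\delta\},\qquad \Delta=\{z:\ |z|<1+\delta,\ 1-z\in\Omega\},$$

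and $B_r=\{z\in\mathbb C^d:\max_j|1-z_j|<r\}$. Operations on vectors are coordinatewise. We write $s^\theta=(s^{\theta_1},\dots,s^{\theta_d})$, $|\theta|=\sum_j\theta_j$ and $\theta_*=\min_j\theta_j$.

**The limit.** The index $n\in\mathbb N^d$ has the form $n_j=\lambda_jt^{\theta_j}$, where $t\to\infty$ and $\lambda$ stays in a compact subset of $(0,\infty)^d$. We put

$$\varepsilon=t^{-\theta},\qquad \tau=t^{\theta_*}.$$

All estimates are uniform in $\lambda$. The letter $C$ denotes constants that may change from line to line. They depend only on $d,\theta,\delta$, the compact set, and the given functions and contour. Further dependence is shown by subscripts.

**The functions.**

- A function $F$ is of *polynomial type* on a set if $|F(z)|\le C\sum_j|1-z_j|^{-M_0}$ there, for some $M_0>0$.
- A function $H:\Omega^d\to\mathbb C$ is *homogeneous of degree* $\alpha\in\mathbb R$ if $H(s^\theta u)=s^\alpha H(u)$ for all $s>0$. We write $H\in\mathcal H_\alpha$ if, in addition, $H(1-z)$ is of polynomial type on $\Delta^d\cap B_r$ for some $r>0$. Analyticity is not assumed.
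- A function is *demi-analytic* if, for some $r>0$, it equals $A_1+\dots+A_d$ on $\Delta^d\cap B_r$, where $A_j$ is analytic and of polynomial type on $\{z\in B_r: z_i\in\Delta\text{ for all }i\ne j\}$.

**The expansion.** Let $V\subset\Omega$ be any piecewise smooth curve, oriented upwards, that agrees outside a bounded set with the rays $\arg u=\pm(\frac\pi2+\delta')$, where $0<\delta'<\delta$. Define

$$I_H(\lambda)=\frac1{(2\pi i)^d}\int_{V^d}H(u)e^{\lambda\cdot u}\,du .$$

Define numbers $g_{k,l}$ by

$$e^{-y}(1-x)^{-y/x-1}=\sum_{k\ge0}\sum_{l=0}^k g_{k,l}\,x^ky^l. \tag{1}$$

For $k\in\mathbb N^d$, let $D_k=\sum_{l\le k}g_{k_1,l_1}\cdots g_{k_d,l_d}\,\lambda^l\,\partial_\lambda^{k+l}$.

**Theorem (Chen).** *Let $A$ be analytic and of polynomial type on $\Delta^d$.*

**(a)** *If $A$ is demi-analytic, then $[z^n]A=O(e^{-\kappa\tau})$ for some $\kappa>0$.*

**(b)** *If $A(z)=H(1-z)$ with $H$ homogeneous of degree $\alpha$, then for every $N>0$,*

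$$[z^n]A=t^{-\alpha-|\theta|}\Big(\sum_{k\cdot\theta<N}D_kI_H(\lambda)\,t^{-k\cdot\theta}+O(t^{-N})\Big).$$

**(c)** *Suppose that, as $z\to(1,\dots,1)$ in $\Delta^d$,*

$$A(z)=A_{\rm reg}(z)+\sum_{\nu=0}^{m-1}H_\nu(1-z)+o\big(H_m(1-z)\big),$$

*where $A_{\rm reg}$ is demi-analytic, $H_\nu\in\mathcal H_{\alpha_\nu}$ for $0\le\nu\le m$, and $\alpha_0<\dots<\alpha_{m-1}\le\alpha_m$. Then $H_0,\dots,H_{m-1}$ are analytic, part (b) applies to each of them, and*

$$[z^n]A=\sum_{\nu=0}^{m-1}[z^n]H_\nu(1-z)+o\big(t^{-\alpha_m-|\theta|}\big).$$

*The same holds with $O$ in place of $o$ in both displays.*

The plain big-O and little-o transfers are the case $m=0$, $A_{\rm reg}=0$ of (c). So this statement contains both forms of the theorem in [1], where $t$ is called $n_0$.

**Comparison with the printed statement.** We have made explicit two growth conditions on which the proof in [1] relies.

- *The pieces $A_j$ are of polynomial type.* The printed definition omits this, but Step 2 of that proof applies the polynomial estimate of Step 1 to each $A_j$.
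- *The majorant in the plain transfers is of polynomial type.* In [1] this is assumed in the combined form, from which the plain form is deduced.

Section 6 shows that the theorem is false if either condition is dropped.

There are also two minor points. First, [1] prints the degrees in decreasing order, whereas an expansion at the singularity has increasing degrees. We use the order only to deduce that $H_0,\dots,H_{m-1}$ are analytic; for analytic terms our proof allows any order. Second, in the big-O version with $\alpha_{m-1}=\alpha_m$, the expansion does not determine $H_{m-1}$. In that case $H_{m-1}$ is understood to be analytic, so that its coefficients make sense.

## 3. Error terms

We first record the growth of a homogeneous function.

**Lemma 1.** *For $H\in\mathcal H_\alpha$ there is $M\ge0$ such that, for every $b>0$,*

$$|H(u)|\le C_b\,|u_1\cdots u_d|^M\qquad\text{whenever } u\in\Omega^d \text{ and all }|u_j|\ge b. \tag{2}$$

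*Proof.* Each $|u_j|$ is at most $b^{1-d}|u_1\cdots u_d|$. Take $s=C_b|u_1\cdots u_d|^{1/\theta_*}$ with $C_b$ large. Then $s\ge1$, and $s^{-\theta}u$ lies in the neighbourhood of $0$ where the polynomial bound holds. Hence $|H(u)|=s^\alpha|H(s^{-\theta}u)|\le C_b\,s^{|\alpha|+M_0|\theta|}$. ∎

**Proposition 2.** *Let $R$ be analytic and of polynomial type on $\Delta^d$. Suppose that near $(1,\dots,1)$ we have $R=A_1+\dots+A_d+E$, with the $A_j$ as in the definition of demi-analyticity.*

1. *If $E=0$, then $[z^n]R=O(e^{-\kappa\tau})$ for some $\kappa>0$.*
2. *If $E=O(H(1-z))$ with $H\in\mathcal H_\alpha$, then $[z^n]R=O(t^{-\alpha-|\theta|})$. The same holds with $o$ in place of $O$.*

*Proof.* Choose $\eta\ge0$ and $r>0$ so that the assumptions on the $A_j$ hold in $B_{3r}$ and

$$|E(z)|\le\eta\,|H(1-z)|\qquad\text{on }\Delta^d\cap B_{3r}.$$

In case 1, take $\eta=0$ and $H=0$. The function $E$ is analytic on this set, being a difference of analytic functions.

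Let $M$ be given by Lemma 1. Let $p\ge M+2$ be an integer with $p\varepsilon_j\le\frac12\min(1,\lambda_j)$ for all $j$. The constants $C$ below do not depend on $p$, $\eta$ or $r$. Put

$$L=\prod_{j=1}^d\Big(\varepsilon_j\frac{\partial}{\partial z_j}\Big)^p,\qquad T=\{z:\ |z_j|=1-p\varepsilon_j\text{ for all }j\}.$$

*Reduction to a mean.* The coefficient of $\prod_jz_j^{n_j-p}$ in $LR$ is

$$[z^n]R\cdot\prod_{j=1}^d\prod_{l=0}^{p-1}(\lambda_j-l\varepsilon_j).$$

Here $\lambda_j-l\varepsilon_j\ge\lambda_j/2$. Also $(1-p\varepsilon_j)^{-n_j}\le e^{2p\lambda_j}$. So Cauchy's formula on $T$ gives

$$|[z^n]R|\le C^p\,\operatorname{mean}_T|LR|. \tag{3}$$

*Pointwise bounds.* Fix $z\in T$. If $F$ is analytic on the closed polydisc with centre $z$ and radii $\rho_j$, then Cauchy's inequality and $p!\le p^p$ give

$$|LF(z)|\le\prod_j\Big(\frac{p\varepsilon_j}{\rho_j}\Big)^p\cdot\max\big\{|F(w)|:\ |w_j-z_j|=\rho_j\text{ for all }j\big\}. \tag{4}$$

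Take $\rho_j=c|1-z_j|$ with $c=\frac12\sin\delta$. This polydisc lies in $\Delta^d$, because its points satisfy $|w_j|<1+2c$ and $|\arg(1-w_j)|<\frac\pi2+\arcsin c$. Since $|1-z_j|\ge p\varepsilon_j\ge2\varepsilon_j$, we have

$$p\varepsilon_j/\rho_j\le1/c,\qquad \varepsilon_j\le|1-w_j|\le2|1-z_j|.$$

A function of polynomial type is at most $t^C$ in modulus at points where all $|1-w_j|\ge\varepsilon_j$. For such a function, if one of the radii is at least $cr$, then (4) and $\varepsilon_j\le1/\tau$ give

$$|LF(z)|\le t^C\Big(\frac{Cp}{r\tau}\Big)^p. \tag{5}$$

We apply these bounds as follows.

- If $z\notin B_r$, then some $\rho_j\ge cr$. So (5) holds for $F=R$.
- If $z\in B_r$, then (5) holds for each $F=A_j$. Indeed, for $A_j$ we may enlarge $\rho_j$ to $2r$, and on the enlarged circle $\varepsilon_j<r<|1-w_j|<3r$.
- If $z\in B_r$, we bound $LE$ using the original radii. Put $U=\prod_j(|1-z_j|/\varepsilon_j)\ge1$. By homogeneity and (2),
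$$|E(w)|\le\eta\,t^{-\alpha}\,\big|H\big((1-w)/\varepsilon\big)\big|\le C\eta\,t^{-\alpha}U^M.$$
The product in (4) equals $(p/c)^{dp}U^{-p}$. As $p\ge M+2$, we get $|LE(z)|\le C_p\,\eta\,t^{-\alpha}U^{-2}$.

*Averaging.* By Parseval's identity, the mean of $|1-z|^{-2}$ over a circle $|z|=\varrho<1$ is $1/(1-\varrho^2)\le1/(1-\varrho)$. Hence $\operatorname{mean}_TU^{-2}\le\varepsilon_1\cdots\varepsilon_d=t^{-|\theta|}$, and (3) yields

$$\boxed{\ |[z^n]R|\ \le\ C_p\,\eta\,t^{-\alpha-|\theta|}+t^C\Big(\frac{Cp}{r\tau}\Big)^p.\ } \tag{6}$$

In case 1, take $p=\lfloor2\kappa\tau\rfloor$. For small $\kappa>0$ and large $t$, this $p$ is admissible and $Cp/(r\tau)\le1/e$. The bound is then at most $t^Ce^{-p}=O(e^{-\kappa\tau})$.

In case 2, fix $p$ so large that $t^C\tau^{-p}=o(t^{-\alpha-|\theta|})$. Then

$$\limsup_{t\to\infty}\ t^{\alpha+|\theta|}\,|[z^n]R|\le C_p\,\eta .$$

This is the big-O statement. Under the little-o hypothesis, we can make $\eta$ arbitrarily small by shrinking $r$, without changing $p$ or $C_p$. ∎

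## 4. Main terms

In this section the $\varepsilon_j$ are independent small parameters, and $H$ need not be homogeneous.

**Proposition 3.** *Let $H$ be analytic on $\Omega^d$ and satisfy (2). For every integer $N\ge1$, as $\varepsilon\to0$ with $n=\lambda/\varepsilon\in\mathbb N^d$,*

$$[z^n]\,H\Big(\frac{1-z}\varepsilon\Big)=\varepsilon_1\cdots\varepsilon_d\Big(\sum_{k_1+\dots+k_d<N}D_kI_H(\lambda)\,\varepsilon^k+O\big(\max_j\varepsilon_j^N\big)\Big).$$

*Proof.* For a scalar $h>0$, let $K(h,\mu,u)=(1-hu)^{-\mu/h-1}$.

*An exact formula.* Substitute $z_j=1-\varepsilon_ju_j$ in Cauchy's coefficient formula. After absorbing the sign of $dz_j$, the variable $u_j$ runs clockwise around $1/\varepsilon_j$. For small $\varepsilon_j$, this point lies to the right of $V$. So we may take as contour $V\cap\{|u_j|\le\varrho\}$, closed on the right by an arc of large radius $\varrho$. By (2), the arc contributes $O(\varrho^{M-n_j})$, which tends to $0$ as $\varrho\to\infty$ once $n_j>M$. Doing this in each variable gives

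$$[z^n]\,H\Big(\frac{1-z}\varepsilon\Big)=\varepsilon_1\cdots\varepsilon_d\,\Phi(\varepsilon),\qquad \Phi(\varepsilon)=\frac1{(2\pi i)^d}\int_{V^d}H(u)\prod_jK(\varepsilon_j,\lambda_j,u_j)\,du. \tag{7}$$

We now fix $\lambda$ and regard $\Phi$ as a function of real $\varepsilon_j\ge0$.

*Smoothness up to $\varepsilon=0$.* Let $u\in V$, and let $\mu$ lie in a compact subset of $(0,\infty)$. On $V$, the modulus $|u|$ is bounded away from $0$ and $\operatorname{Re}u$ is bounded above. So for small $h$ we have $\operatorname{Re}(1-shu)\ge\frac12$ for all $s\in[0,1]$, and

$$K(h,\mu,u)=\exp\int_0^1\frac{(\mu+h)\,u}{1-shu}\,ds .$$

This formula extends $K$ smoothly to $h=0$. For $k\ge1$, the $k$-th derivative of the exponent in $h$ is $O(|u|^{k+1})$, hence $O(|u|^{2k})$. Therefore

$$|\partial_h^kK|\le C_k\,|u|^{2k}\,|K|. \tag{8}$$

The kernel $K$ is uniformly bounded on any bounded part of $V$. On the two rays, put $x=-\operatorname{Re}u=|u|\sin\delta'$. For $q>0$ and $0<h\le\mu/q$, Bernoulli's inequality gives

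$$|K|\le(1+hx)^{-\mu/h}\le(1+\mu x/q)^{-q}\le C_q\,|u|^{-q}. \tag{9}$$

The final bound also holds at $h=0$, by continuity.

Take $q=M+2N+2$. By (2), (8) and (9), the integrand in (7) and its $\varepsilon$-derivatives of order at most $N$ are bounded by $C_N|u_1\cdots u_d|^{-2}$, which is integrable on $V^d$. So $\Phi$ is of class $C^N$ on some cube $[0,h_N]^d$. Its derivatives are bounded uniformly in $\lambda$ and may be computed under the integral.

*The Taylor coefficients.* By (1) with $x=hu$ and $y=\mu u$, the coefficient of $h^k$ in $K$ is

$$\sum_{l\le k}g_{k,l}\,\mu^lu^{k+l}e^{\mu u}=\sum_{l\le k}g_{k,l}\,\mu^l\,\partial_\mu^{k+l}e^{\mu u}.$$

Thus, for $k\in\mathbb N^d$, the coefficient of $\varepsilon^k$ in $\prod_jK(\varepsilon_j,\lambda_j,u_j)$ is $D_ke^{\lambda\cdot u}$. Since $e^{\lambda\cdot u}$ decays exponentially on $V^d$, the operator $D_k$ commutes with the integral. The Taylor coefficients of $\Phi$ at $0$ are therefore $D_kI_H(\lambda)$. Taylor's formula finishes the proof. ∎

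The left side of Proposition 3 does not involve $V$. So $I_H$ does not depend on the choice of $V$.

## 5. Proof of the theorem

**(a)** This is Proposition 2(1).

**(b)** The hypotheses on $A$ show that $H\in\mathcal H_\alpha$ and that $H$ is analytic near $0$ in $\Omega^d$. By homogeneity, $H$ is analytic on all of $\Omega^d$, and $H(1-z)=t^{-\alpha}H((1-z)/\varepsilon)$ with $\varepsilon=t^{-\theta}$. Apply Lemma 1 and Proposition 3, with expansion order at least $N/\theta_*$. The terms with $k\cdot\theta\ge N$ go into the error.

**(c)** We first check analyticity, by the same rescaling as in [1]. Let $\nu<m$, and suppose that $H_0,\dots,H_{\nu-1}$ are analytic. Then

$$F(z)=A(z)-A_{\rm reg}(z)-\sum_{l<\nu}H_l(1-z)$$

is analytic near $(1,\dots,1)$ in $\Delta^d$. All the $H_l$ are locally bounded, by Lemma 1. So the assumed expansion gives $t^{\alpha_\nu}F(1-t^{-\theta}u)\to H_\nu(u)$ locally uniformly on $\Omega^d$, and $H_\nu$ is analytic. In the big-O version this uses $\alpha_\nu<\alpha_m$; the case of equality is covered by the convention in Section 2.

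Each $H_\nu(1-z)$ is of polynomial type on all of $\Delta^d$, because one fixed dilation moves the bounded set $1-\Delta^d$ into any given neighbourhood of $0$. Hence (b) applies to each term. Proposition 2(2), with

$$R(z)=A(z)-\sum_{\nu<m}H_\nu(1-z)\qquad\text{and}\qquad H=H_m,$$

gives both versions of the conclusion. ∎

## 6. The two growth conditions are necessary

### The pieces $A_j$ need a growth bound

Let $d=2$, $\theta=(1,4)$ and $\delta=\pi/30$. Define

$$H(u)=\int_0^\infty e^{-xu_1-x^2\sqrt{u_2}}\,dx,\qquad A(z)=H(1-z).$$

The function $A$ is analytic on $\mathbb C\times\Delta$. So $A_1=A$, $A_2=0$ is a demi-analytic decomposition, if no growth condition is placed on the pieces.

Moreover, $A$ is of polynomial type on $\Delta^2$. To see this, write

$$H(u)=u_2^{-1/4}f(u_1u_2^{-1/4}),\qquad f(s)=\int_0^\infty e^{-sx-x^2}dx.$$

This holds for $u_2>0$ by substitution, and in general by analytic continuation. Rotating the ray of integration by $\pm\pi/6$ shows that $f$ is bounded on $|\arg s|\le2\pi/3$. On $\Omega^2$ we have $|\arg(u_1u_2^{-1/4})|<\frac54(\frac\pi2+\delta)=\frac{2\pi}3$. Hence $|A(z)|\le C|1-z_2|^{-1/4}$.

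Nevertheless, the coefficients are not exponentially small. The classical Laplace transform

$$e^{-x^2\sqrt v}=\int_0^\infty e^{-vy}J(x,y)\,dy,\qquad J(x,y)=\frac{x^2}{2\sqrt\pi\,y^{3/2}}\,e^{-x^4/(4y)},$$

gives

$$[z^n]A=\int_0^\infty\!\!\int_0^\infty J(x,y)\,\frac{x^{n_1}e^{-x}}{n_1!}\,\frac{y^{n_2}e^{-y}}{n_2!}\,dx\,dy .$$

Take $n=(t,t^4)$ with $t$ an integer. The function $J$ is positive, and $J\ge t^{-4}/C$ on the rectangle $[t/2,2t]\times[t^4/2,2t^4]$. By Chebyshev's inequality, the product of the two gamma densities gives this rectangle mass tending to $1$. So $[z^n]A\ge t^{-4}/C$ for large $t$.

Thus, without the growth condition on the pieces, (a) is false. So is (c), on taking $A_{\rm reg}=A$, $m=0$ and $H_0=1$.

### The majorant needs a growth bound

Let $d=2$ and $\theta=(1,2)$. The function $\tilde H(u)=\exp(2|u_1^2/u_2|)$ is homogeneous of degree $0$. Suppose that big-O transfer held for this majorant.

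Consider the Banach space of analytic functions on $\Delta^2$ with finite norm

$$\|A\|=\sup_{z\in\Delta^2}\frac{|A(z)|}{\min\big(\tilde H(1-z),\,|1-z_1|^{-1}\big)} .$$

Its elements are of polynomial type and are $O(\tilde H(1-z))$. So the continuous functionals $\ell_t(A)=t^3[z_1^tz_2^{t^2}]A$, for $t=1,2,\dots$, would be pointwise bounded. By the uniform boundedness principle, $\|\ell_t\|\le C_0$ for some $C_0$ and all $t$.

For $k\in\mathbb N$ and $\gamma>0$, put

$$h_k(u)=\frac{u_1^{2k+1/2}\,u_2^{-k-1/4}}{k!},\qquad f(u)=h_k(u)\exp\Big(-\gamma\sum_{j=1}^2\big(u_j^{1/2}+u_j^{-1/2}\big)\Big).$$

On $\Omega^2$ we have $|f|\le|h_k|\le\tilde H$, and both $f$ and $u_1f$ are bounded. Hence $z\mapsto f(t^\theta(1-z))$ has norm at most $1$ for large $t$. Proposition 3 then gives $|I_f(1,1)|\le C_0$. Letting $\gamma\to0$, dominated convergence gives $|I_{h_k}(1,1)|\le C_0$ for every $k$.

On the other hand, Hankel's formula $\frac1{2\pi i}\int_Vu^{-s}e^u\,du=1/\Gamma(s)$ and the reflection formula give

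$$|I_{h_k}(1,1)|=\frac{\Gamma(2k+\frac32)}{\pi\,k!\,\Gamma(k+\frac14)}\longrightarrow\infty\qquad(k\to\infty).$$

This is a contradiction, so big-O transfer fails for $\tilde H$.

## References

[1] L. Chen, *A transfer theorem for multivariate Δ-analytic functions with a power-law singularity*, arXiv:2201.03539 (2022).

[2] L. Chen, *Enumeration of fully parked trees*, arXiv:2103.15770 (2021).

[3] L. Chen and J. Turunen, *Ising model on random triangulations of the disk: phase transition*, arXiv:2003.09343 (2020).

[4] J. A. Fill, P. Flajolet and N. Kapur, *Singularity analysis, Hadamard products, and tree recurrences*, J. Comput. Appl. Math. 174 (2005), 271–313; arXiv:math/0306225.

[5] P. Flajolet and A. Odlyzko, *Singularity analysis of generating functions*, SIAM J. Discrete Math. 3 (1990), 216–240.

[6] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
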